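\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Sp}{S\!p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\csim}{\stackrel{c}{\sim}}

\begin{document}

\title{Algebraic independence of matrix invariants in modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract. }
Lopatin proved that, in characteristic different from two, no non-zero polynomial in the standard generators of matrix $O(n)$- or $\Sp(n)$-invariants vanishes for all $n$. We find how large $n$ has to be. Any $s$ generators of degree at most $L$ are algebraically independent once $n\geq\sqrt{2s}+130L^2s^{1/4}$, and the leading term is optimal. Thus a relation between generators of degree $o(n^{1/4})$ involves at least $(\frac12-o(1))n^2$ of them. For the set of all generators of degree at most $L$ in $d$ matrices we determine the least suitable $n$ asymptotically, uniformly in $d$.

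The results have analogues for $GL(n)$. They also cover $\Sp(n)$ in characteristic two, where they give an effective form of Lopatin's conjecture on free relations.
\end{quote}
}

\section{Introduction}

Throughout, $\FF$ is an infinite field and $p\geq0$ is its characteristic. Constants implied by $\bigO(\cdot)$ are absolute.

\subsection{Matrix invariants}

Let $G$ be $GL(n)$, or $O(n)$ with $p\neq2$, or $\Sp(n)$ with $n$ even. It acts by simultaneous conjugation on $d$-tuples of $n\times n$ matrices, and hence on the polynomial ring $R$ in the entries of generic matrices $X_1,\ldots,X_d$. Put
$$\ka=1\ \text{ for } GL(n),\qquad \ka=2\ \text{ for } O(n)\text{ and }\Sp(n),\qquad q=\ka d.$$
For $\ka=2$ we write $A^{\ast}$ for the adjoint of $A$ with respect to the bilinear form preserved by $G$. The notation below follows~\cite{Lop}.

\begin{enumerate}
\item[$\bullet$] There are $q$ {\it letters}: $x_1,\ldots,x_d$ and, if $\ka=2$, also $x_1^T,\ldots,x_d^T$. For $\ka=2$ the word $a^T$ is obtained by reversing the word $a$ and transposing its letters. For $\ka=1$ we put $a^T=a$. The length of $a$ is $\deg a$.
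\item[$\bullet$] We write $a\csim b$ if $a$ is a rotation of $b$, and $a\sim b$ if $a\csim b$ or $a\csim b^T$. A word is {\it primitive} if it is not a proper power. It is {\it symmetric} if $\ka=2$ and $a\csim a^T$.
\item[$\bullet$] The matrix $X_a$ results from $a$ by the substitution $x_k\to X_k$, $x_k^T\to X_k^{\ast}$. We define $\si_t(A)$ by $\det(E+\la A)=\sum_t\si_t(A)\la^t$.
\end{enumerate}
Consider the symbols $\si_t(a)$, where $t\geq1$ and $a$ runs over the $\sim$-classes of primitive words. The {\it degree} of $\si_t(a)$ is $t\deg a$. For $G=GL(n)$ or $p\neq2$ the polynomials $\si_t(X_a)$ generate $R^G$ (see~\cite{Pro,Don92,Zub99}). A polynomial in the symbols is a {\it relation} if it vanishes under $\si_t(a)\to\si_t(X_a)$, and a {\it free relation} if it does so for all $n$.

Donkin~\cite{Don93} showed that $GL(n)$ has no non-zero free relations. Lopatin proved the same for $O(n)$ and $\Sp(n)$ when $p\neq2$ (Theorem~1.1 of~\cite{Lop}). For $\Sp(n)$ and $p=2$ he conjectured that the free relations are generated by the symbols $\si_t(a)$ with $a$ symmetric and $t$ odd (Conjecture~1.2 of~\cite{Lop}). In that case these symbols do vanish identically (Lemma~\ref{lemma_diff}), and we discard them. All symbols that are not discarded are called {\it generators}. A set of generators is {\it independent at size $n$} if the corresponding polynomials $\si_t(X_a)$ are algebraically independent over $\FF$.

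The relations within a fixed finite set of generators form a prime ideal, which decreases with $n$ and therefore stabilizes. So Lopatin's theorem says that each finite set of generators is independent at some size. It does not say at which size, and our main result supplies the answer.

\begin{theo}\label{theo_main}
Any $s$ generators of degree at most $L$ are independent at every size
$$n\geq\sqrt{\ka s}+130\,L^2s^{1/4}.$$
\end{theo}

\noindent The proof is completed at the end of Section~\ref{section_plane}. The bound depends neither on $d$ nor on $p$, and its leading term is optimal:

\begin{cor}\label{cor_girth}
Let $\mu(n,L)$ be the least cardinality of a set of generators of degree at most $L$ that is dependent at size $n$. If $q\geq2$, $L\geq3\log_2n$ and $n$ is large enough, then
$$n^2-260L^2n^{3/2}\;\leq\;\ka\,\mu(n,L)\;\leq\; n^2+3n+2.$$
In particular, $\mu(n,L)=(1+o(1))\,n^2/\ka$ if moreover $L=o(n^{1/4})$.
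\end{cor}

The qualitative content of Theorem~\ref{theo_main} already includes the conjecture.

\begin{cor}\label{cor_conj}
For $G=\Sp(n)$ and $p=2$ the ideal of free relations is generated by the symbols $\si_t(a)$ with $a$ symmetric and $t$ odd.
\end{cor}

A different argument, given in Section~\ref{section_large}, deals with large degrees. Call a set of generators {\it closed} if together with $\si_t(a)$ it contains every generator $\si_i(a)$ with $i<t$.

\begin{theo}\label{theo_large}
A closed set of $s$ generators of degree at most $L$ is independent at every size $n\geq\ka(L+\sqrt{2s})$.
\end{theo}

\noindent This is optimal up to a constant factor in the whole range of $L$ and $s$. Indeed, $\si_L(X_1)=0$ for $n<L$, and $s$ generators in two letters can be independent only if $n\geq\sqrt{\ka s}-2$ (Lemma~\ref{lemma_count}).

The full ideals of relations were described for $GL(n)$ in~\cite{Raz,Pro,Zub96}, and for $O(n)$ and $\Sp(n)$ with $p\neq2$ in~\cite{Pro,LopO,Lop,LopSp}. These descriptions show that there are no relations of degree at most $n$ (at most $n/2$ for $\Sp(n)$). This does not decide independence, because generators of small degree may satisfy a relation of very large degree. The closest quantitative result that we know concerns $GL(n)$ over $\mathbb{C}$. Czapli\'nski, Micha\l{}ek and Seynnaeve~\cite{CMS} showed that the $s$ traces of words of length exactly $L$ take arbitrary values for $n\geq Ls$, and they conjectured that the dimension count decides their independence. Linear independence of words in generic matrices was studied by Klep and \v{S}penko~\cite{KS}.

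\subsection{All generators of bounded degree}

The extremal sets in Corollary~\ref{cor_girth} involve only two letters. For the set $S_L$ of all generators of degree at most $L$, additional matrices do help, and we can say by how much.

\begin{theo}\label{theo_all}
Let $q\geq2$ and $L\to\infty$. Uniformly in $d$ and $p$, the least size at which $S_L$ is independent equals
$$\Bigl(1+\bigO\Bigl(\frac{\log L}{L}\Bigr)\Bigr)\,n_{\ast},\qquad\text{where}\quad n_{\ast}=\frac{q^{(L+1)/2}}{(q-1)\sqrt{L}}.$$
\end{theo}

\noindent The lower bound is the dimension count. Thus $S_L$ becomes independent asymptotically as soon as the dimension of $R^G$ permits; for the growth of the number of traces against that dimension see~\cite{MJ}. The proof occupies Section~\ref{section_all}.

Theorems~\ref{theo_main} and~\ref{theo_all} are sharp only in the leading term. We do not know whether the error term in Theorem~\ref{theo_main} can be replaced by $\bigO(L)$, or whether the dimension count gives the exact threshold for $S_L$ when $L$ is large.

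Several ideas are borrowed. Passing to derivations in order to handle $\si_t$ in the modular case comes from~\cite{Lop}. Lemma~\ref{lemma_hess} is an incidence argument of the kind used for contact loci~\cite{CC} and for locally linearly dependent operators~\cite{BS}. Lemma~\ref{lemma_band} is a form of the familiar fact that non-zero elements of an Ore domain are almost invertible on large truncated modules. The divisibility argument of Section~\ref{section_large} is in the spirit of the regularity lemma of~\cite{IQS}. Section~\ref{section_all} uses an unavoidable set of words (cf.~\cite{Myk}), built by selecting an extremal factor as in~\cite{SWA}.

\section{Auxiliaries}

Algebraic independence is not affected by field extensions, so from now on $\FF$ is algebraically closed. For $\ka=2$ we may then use any non-degenerate form of the appropriate type. Adding a zero block shows that independence at one size implies independence at all larger sizes.

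A {\it tuple} is an arbitrary family $Z=(Z_x)$ of square matrices of one size, indexed by the $q$ letters. For a word $w$ we write $Z_w$ for the corresponding product, and for a non-commutative polynomial $g$ we write $g(Z)$ for its value. A {\it point} is a tuple $X$ which, for $\ka=2$, satisfies $X_{x^T}=X_x^{\ast}$. The points of size $n$ form the space of dimension $dn^2$ on which $G$ acts. Orthogonal direct sums of points are points.

For $\ka=2$ and even size we use the form with matrix $\left(\begin{smallmatrix}0&E\\ \epsilon E&0\end{smallmatrix}\right)$, where $\epsilon=1$ for $O(n)$ and $\epsilon=-1$ for $\Sp(n)$. Then
\begin{equation}\label{eq_adj}
\begin{pmatrix}A&B\\ C&D\end{pmatrix}^{\ast}=\begin{pmatrix}D^T&\epsilon B^T\\ \epsilon C^T&A^T\end{pmatrix}.
\end{equation}
The {\it dual} of a tuple $Z$ is given by $Z^{\vee}_x=(Z_{x^T})^T$, so that $Z^{\vee}_w=(Z_{w^T})^T$ for all words $w$. The {\it double} of $Z$ is the point $Z\oplus Z^{\vee}$ if $\ka=2$, and $Z$ itself if $\ka=1$.

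By Lemmas~2.3 and~2.4 of~\cite{Lop}, a symmetric primitive word is a rotation of a word of the form $cc^T$.

\begin{lemma}\label{lemma_count}
Let $q\geq2$. Then
\begin{enumerate}
\item[a)] a set that is independent at size $n$ has at most $\frac{q-1}{\ka}n^2+\frac32n$ elements;
\item[b)] $|S_L|\geq\dfrac{q^{L+1}-q}{\ka L(q-1)}-2q^{L/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The centralizer of a generic matrix has dimension $n$, so generic $G$-orbits have dimension at least $\dim G-n$. Hence there are at most $dn^2-\dim G+n$ algebraically independent invariants. Substitute $\dim G=n^2$ or $n(n\mp1)/2$.

b) The rule $\si_t(a)\to a^t$ identifies the symbols of degree $m$ with the classes of words of length $m$. There are at least $q^m/(\ka m)$ such classes. A discarded symbol corresponds to a word $cc^T$, and there are at most $2q^{L/2}$ words of this form of length at most $L$.
\end{proof}

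\begin{lemma}\label{lemma_open}
Let $\psi_\theta:\Pot\to U$ be linear maps between finite-dimensional spaces that depend polynomially on a point $\theta$ of an affine space, and let $\psi_{\theta_0}$ have the maximal rank among them. Assume that a linear map $\eta$ is injective on $\psi_{\theta_0}(\Pot)$. If $\eta\psi_\theta(f)=0$ for all $\theta$, then $\psi_\theta(f)=0$ for all $\theta$.
\end{lemma}
\begin{proof}
On a dense open set of $\theta$ the map $\eta\psi_\theta$ has rank at least that of $\psi_{\theta_0}$. There it has the same kernel as $\psi_\theta$.
\end{proof}

Let $W$ be the linear span of the letters. For $\al=(\al_1,\ldots,\al_L)\in W^L$ put $\al_{[e]}=\al_1\cdots\al_e\in W^{\otimes e}$, with $\al_{[0]}=1$. The next lemma shows that about $2\sqrt{s}$ such sequences suffice to detect an $s$-dimensional space.

\begin{lemma}\label{lemma_paths}
Let $2\leq m\leq L$ and let $\Pot$ be a space of linear functions on $W^{\otimes m}$ with $\dim\Pot\leq M^2$. For generic $\al^1,\ldots,\al^M,\be^1,\ldots,\be^M\in W^L$, the only $f\in\Pot$ satisfying
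\begin{equation}\label{eq_paths}
f\bigl(y\,\al^i_{[e]}\,x\,\be^j_{[m-2-e]}\bigr)=0\quad\text{for all }x,y\in W,\ \ i,j\leq M,\ \ 0\leq e\leq m-2
\end{equation}
is $f=0$.
\end{lemma}
\begin{proof}
The conclusion is an open condition, so it is enough to make one good choice.

Consider a subspace $\Pot'\subset\Pot$. Let $\rho_e$ be the maximum, over $x,y\in W$ and $\be\in W^L$, of the rank of
$$\psi^{e,\be}_{x,y}:\Pot'\to(W^{\otimes e})^{\ast},\qquad f\mapsto f\bigl(y\,(\cdot)\,x\,\be_{[m-2-e]}\bigr).$$
We have $\rho_0\leq1$. Take the largest $e\leq m-2$ with $\rho_e\leq M$. For $\be\in W^L$ let $\Pot''$ be the common kernel of the maps $\psi^{e,\be}_{x,y}$ with $x,y\in W$. Thus $\Pot''$ consists of those $f\in\Pot'$ that vanish on $W^{\otimes(e+2)}\be_{[m-2-e]}$.

If $e=m-2$, then $\Pot''=0$ for any $\be$. Otherwise some map $\psi^{e+1,\be'}_{x',y'}$ has rank greater than $M$. Choose $\be$ so that it starts with $x',\be'_1,\be'_2,\ldots$. Then this map vanishes on $\Pot''$, and so $\dim\Pot'/\Pot''>M$.

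Fix this $\be$, and fix $x_0,y_0$ for which $\psi^{e,\be}_{x_0,y_0}$ has maximal rank. Its image has dimension at most $M$. Since decomposable tensors span $W^{\otimes e}$, evaluation at $\al^1_{[e]},\ldots,\al^M_{[e]}$ is injective on this image for generic $\al^1,\ldots,\al^M$. By Lemma~\ref{lemma_open}, each $f\in\Pot'$ that satisfies~\eqref{eq_paths} with $\be^j=\be$ lies in $\Pot''$.

Start with $\Pot'=\Pot$ and iterate. After at most $M$ steps we reach the zero space. The steps provide $\be^1,\ldots,\be^M$, and generic $\al^1,\ldots,\al^M$ serve for all of them.
\end{proof}

\section{Derivations}

A {\it potential} is a finitely supported $\FF$-valued function $f$ on non-empty words that is constant on $\sim$-classes. We extend it by linearity. Its {\it degree} is the maximal length of a word in its support. The indicator function of the class of $w$ is denoted by $[w]$. For a letter $y$ put
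$$\partial_yf=\sum_wf(yw)\,w,$$
where $w$ runs over all words, including the empty one. If $\ka=2$ and $X$ is a point, then $\partial_{y^T}f(X)=\partial_yf(X)^{\ast}$, because $y^Tw\sim yw^T$. We call $f$ {\it critical} at $X$ if $\partial_yf(X)=0$ for all letters $y$. Define the differential form
$$\omega_f=\sum_{k=1}^d\tr\bigl(dX_k\,\partial_{x_k}f(X)\bigr).$$
It vanishes at $X$ if and only if $f$ is critical at $X$.

Call a generator $\si_t(a)$ {\it special} if $G=\Sp(n)$, $p=2$ and $a$ is symmetric. Put $t'=t/2$ for special generators and $t'=t$ for the others.

\begin{lemma}\label{lemma_diff}
The discarded symbols are free relations. For each generator $\si_t(a)$ there is a polynomial $\phi\in R$ such that $\si_t(X_a)=\phi^2$ if the generator is special, $\si_t(X_a)=\phi$ otherwise, and
$$d\phi=\sum_{i=1}^{t'}c_i\,\omega_{[a^i]},$$
where $c_i\in R$ and $c_{t'}$ is a non-zero constant.
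\end{lemma}
\begin{proof}
Over $\mathbb{Z}$ we have
\begin{equation}\label{eq_det}
d\det(E+\la X_a)=\det(E+\la X_a)\sum_{i\geq1}(-1)^{i-1}\la^i\tr(X_a^{i-1}dX_a).
\end{equation}
As $a$ is primitive, $\tr(X_a^{i-1}dX_a)$ is the sum of $\tr(dX_x\,X_w)$ over the distinct rotations $xw$ of $a^i$. For $\ka=1$ this sum is $\omega_{[a^i]}$.

For $\ka=2$ we have $\tr(dX_k^{\ast}X_w)=\tr(dX_kX_{w^T})$. Moreover, $x_k^Tw$ is a rotation of $a^i$ exactly when $x_kw^T$ is a rotation of $(a^i)^T$. So the sum equals $\omega_{[a^i]}$ if $a$ is not symmetric and $2\omega_{[a^i]}$ if $a$ is symmetric. This settles the generators that are not special.

Now let $G=\Sp(n)$ and $a=cc^T$, and let $J$ be the matrix of the form. The matrix $(E+\la X_a)J^{-1}=J^{-1}+\la X_cJ^{-1}X_c^T$ is alternating. Therefore
$$\pi(\la)=\sum_j\pi_j\la^j=\Pf\bigl((E+\la X_a)J^{-1}\bigr)/\Pf(J^{-1})$$
has integer coefficients, and $\pi(\la)^2=\det(E+\la X_a)$. By~\eqref{eq_det},
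$$d\pi(\la)=\pi(\la)\sum_{i\geq1}(-1)^{i-1}\la^i\omega_{[a^i]}$$
over $\mathbb{Z}$. Modulo $2$ we get $\si_t(X_a)=0$ for odd $t$ and $\si_t(X_a)=\pi_{t/2}^2$ for even $t$. Take $\phi=\pi_{t/2}$.
\end{proof}

For a finite set $S$ of generators let $\Pot_S$ be the span of the potentials $[a^i]$ with $\si_t(a)\in S$ and $i\leq t'$. This space is graded by degree, and each of its homogeneous components has dimension at most $|S|$. If $S$ is closed, then $\dim\Pot_S=|S|$.

\begin{lemma}\label{lemma_hess}
Let $S$ be a set of $s$ generators of degree at most $L$ that is dependent at size $n$. For every point $X$ of size $n$ there is a non-zero $f\in\Pot_S$ with the following properties:
\begin{enumerate}
\item[a)] $f$ is critical at $X$;
\item[b)] there are linear maps $\Lambda_y$ from the space of points to the span of $\{X_w\,|\,\deg w<L\}$ such that the following linear map on the space of points has rank less than $s$:
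\begin{equation}\label{eq_hess}
Y\mapsto\Bigl(\;\sum_{u,x,v}f(yuxv)\,X_uY_xX_v+\Lambda_y(Y)\Bigr)_y.
\end{equation}
\end{enumerate}
Here $x,y$ run over letters and $u,v$ over possibly empty words.
\end{lemma}
\begin{proof}
The polynomials $\phi_1,\ldots,\phi_s$ given by Lemma~\ref{lemma_diff} are algebraically dependent. Since $\FF$ is perfect, their differentials are linearly dependent at every point. So the closed set
$$\Bigl\{(X',\nu)\in\FF^{dn^2}\times\mathbb{P}^{s-1}\;\Big|\;\sum\nu_j\,d\phi_j=0\text{ at }X'\Bigr\}$$
projects onto $\FF^{dn^2}$. This projection is closed, hence some irreducible component projects onto $\FF^{dn^2}$ too. The component has dimension at least $dn^2$ and contains a pair $(X,\nu)$. Its fibre over $\nu$ has dimension at least $dn^2-(s-1)$ at $X$.

By Lemma~\ref{lemma_diff}, $\sum\nu_j\,d\phi_j=\sum_wc_w\,\omega_{[w]}$, where $c_w\in R$ and $[w]$ runs over the defining basis of $\Pot_S$. Pick a word $a$ and the largest $t$ for which the coefficient $\nu_j$ of $\si_t(a)$ is non-zero. Then $c_{a^{t'}}$ is a non-zero constant. Hence $f=\sum_wc_w(X)[w]$ is non-zero, and it is critical at $X$.

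The matrices $\sum_wc_w(X')\,\partial_y[w](X')$ vanish on the fibre. So their joint differential at $X$ has rank at most $s-1$. This differential is the map~\eqref{eq_hess} with $\Lambda_y(Y)=\sum_wdc_w(Y)\,\partial_y[w](X)$.
\end{proof}

\section{The quantum plane}\label{section_plane}

To prove Theorem~\ref{theo_main} we construct one point at which the map~\eqref{eq_hess} has large rank for all relevant $f$ simultaneously. Fix a set $S$ of $s\geq1$ generators of degree at most $L$, and put
$$M=\lceil\sqrt{s}\,\rceil,\qquad r=\lceil2\sqrt{M}\,\rceil\leq4s^{1/4},\qquad\Delta=L^2r,\qquad H=\lceil\sqrt{s/\ka}\,\rceil+16\Delta.$$

For $\xi\in\FF\setminus\{0\}$ let $\D_\xi$ be the algebra generated by $z_1,z_2$ with the relation $z_2z_1=\xi z_1z_2$. The monomials $z_1^iz_2^j$ form a basis. An element of $\D_\xi$, or of $\D_\xi\otimes\D_\xi$, is called {\it small} if its degree in each variable is at most $\Delta$.

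\begin{lemma}\label{lemma_lift}
There are $\xi$ with $\xi,\xi^2,\ldots,\xi^H$ pairwise different, and elements $\Xi_x\in\D_\xi$ indexed by the letters, with the following properties.
\begin{enumerate}
\item[a)] The product $\Xi_w$ is small whenever $\deg w<L$.
\item[b)] Let $f\in\Pot_S$ have degree at least $2$. Then each of the tensors
\begin{equation}\label{eq_tensors}
\sum_{u,v}f(yuxv)\,\Xi_u\otimes\Xi_v,\quad\sum_{u,v}f(yuxv)\,\Xi_u\otimes\Xi_{v^T},\quad\sum_{u,v}f(yuxv)\,\Xi_{u^T}\otimes\Xi_v
\end{equation}
is non-zero for some letters $x,y$, which may depend on the tensor.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h\in\{L,L+1\}$ not divisible by $p$. Choose $\al^i,\be^j\in W^L$ that satisfy Lemma~\ref{lemma_paths} for all homogeneous components of $\Pot_S$ of degree at least $2$.

For $\al\in W^L$ define a tuple $Z^\al$ of size $h$ as follows. The $(i,i+1)$ entry of $Z^\al_x$ is the coefficient of $x$ in $\al_i$, and all other entries are zero. Then
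$$\sum_{u,v}f(yuxv)\,(Z^\al_u)_{1,e+1}\,(Z^\be_v)_{1,e'+1}=f\bigl(y\,\al_{[e]}\,x\,\be_{[e']}\bigr).$$
So for $f$ as in part~b) there are $i,j,x,y$ with
\begin{equation}\label{eq_nonzero}
\sum_{u,v}f(yuxv)\,Z^{\al^i}_u\otimes Z^{\be^j}_v\neq0.
\end{equation}
Consider the list of the tuples $Z^{\al^i}$, $Z^{\be^j}$ and, if $\ka=2$, of their duals. It has at most $4M\leq r^2$ members.

Let $\xi_0$ be a primitive $h^{\rm th}$ root of unity. The elements $z_1^h,z_2^h$ are central in $\D_{\xi_0}$. For non-zero $\la_1,\la_2$, the quotient of $\D_{\xi_0}$ by $z_1^h-\la_1$ and $z_2^h-\la_2$ is the matrix algebra $\FF^{h\times h}$, with basis $z_1^iz_2^j$, $i,j<h$. Let $\la_1$ and $\la_2$ each run over $r$ values. By Lagrange interpolation, the span of $z_1^iz_2^j$ with $i,j<hr$ maps onto the product of these $r^2$ matrix algebras. So we can choose $\Xi_x$ in this span such that each tuple of the list is the image of $(\Xi_x)$ under a homomorphism $\D_{\xi_0}\to\FF^{h\times h}$.

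Apply these homomorphisms to the two factors of the tensors~\eqref{eq_tensors}. By~\eqref{eq_nonzero} and the identity $Z^\vee_{w^T}=(Z_w)^T$, part~b) holds for $\xi=\xi_0$.

Now keep the coefficients of the $\Xi_x$ and let $\xi$ vary. Part~b) states that three linear maps on the span of the components of $\Pot_S$ of degree at least $2$ are injective. Their matrices are polynomial in $\xi$, so part~b) holds for all but finitely many $\xi$. Part~a) holds for every $\xi$, since $(L-1)hr\leq\Delta$.
\end{proof}

Fix $\xi$ and $\Xi_x$ as in the lemma. Let $E_{ij}$ denote the matrix units. The formulas
$$z_1\mapsto\sum_{i=1}^H\xi^iE_{ii},\qquad z_2\mapsto\sum_{i=1}^{H-1}E_{i,i+1}$$
define a homomorphism $\D_\xi\to\FF^{H\times H}$, which we write as $P\mapsto\bar P$.

\begin{lemma}\label{lemma_band}
Let $\sum_kP_k\otimes Q_k\in\D_\xi\otimes\D_\xi$ be non-zero and small. Let $\Phi$ be one of the operators
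$$A\mapsto\sum_k\bar P_kA\bar Q_k,\qquad A\mapsto\sum_k\bar P_kA\bar Q_k^T,\qquad A\mapsto\sum_k\bar P_k^TA\bar Q_k.$$
Then for every $\Omega\subset\{\Delta+1,\ldots,H-\Delta\}^2$ the restriction of $\Phi$ to the matrices supported in $\Omega$ has rank at least $|\Omega|-2\Delta H$.
\end{lemma}
\begin{proof}
The image of $z_1^az_2^b$ is $\sum_i\xi^{ai}E_{i,i+b}$. Hence for $(i,j)\in\Omega$ we have
$$\Phi(E_{ij})=\sum_{|b|,|b'|\leq\Delta}F_{b,b'}(\xi^i,\xi^j)\,E_{i+b,j+b'}.$$
The polynomials $F_{b,b'}$ do not depend on $(i,j)$ and have degree at most $\Delta$ in each variable. Their coefficients are the coefficients of the tensor multiplied by powers of $\xi$, so they are not all zero.

Take the lexicographically largest $(b,b')$ with $F_{b,b'}\neq0$. The value $F_{b,b'}(\xi^i,\xi^j)$ is zero for at most $2\Delta H$ pairs $(i,j)$. For the remaining pairs in $\Omega$, the matrices $\Phi(E_{ij})$ have pairwise different leading positions $(i+b,j+b')$.
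\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
We have $\ka H\leq\sqrt{\ka s}+2+128L^2s^{1/4}$, so it suffices to prove that $S$ is independent at size $\ka H$. Assume the contrary.

Let $Z_x=\bar\Xi_x$, let $X$ be the double of $Z$, and take $f$ from Lemma~\ref{lemma_hess}. If $f$ had degree $1$, then $\partial_yf(X)=f(y)E$ would be non-zero for some $y$. So $f$ has degree at least $2$, and Lemma~\ref{lemma_lift}\,b) applies.

Let $\ka=2$. By~\eqref{eq_adj}, a point $Y$ is determined by the upper left blocks $A_x$, the upper right blocks $B_x$ and the lower left blocks $C_x$ of the matrices $Y_x$. The $A_x$ are arbitrary, and the only constraints are $B_{x^T}=\epsilon B_x^T$ and $C_{x^T}=\epsilon C_x^T$. The same three blocks of $\sum f(yuxv)X_uY_xX_v$ are
\begin{equation}\label{eq_blocks}
\sum f(yuxv)Z_uA_xZ_v,\quad\sum f(yuxv)Z_uB_x(Z_{v^T})^T,\quad\sum f(yuxv)(Z_{u^T})^TC_xZ_v.
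\end{equation}
For $\ka=1$ only the first block is present.

For $\deg w<L$ the matrix $Z_w$ is supported in the band $|j-i|\leq\Delta$. So in each block we look only at the entries with $|j-i|>\Delta$, where $\Lambda_y(Y)$ vanishes. It follows that the rank of~\eqref{eq_hess} is at least the sum of the ranks of the maps~\eqref{eq_blocks}, read on these entries. Note also that the maps~\eqref{eq_blocks} change $j-i$ by at most $2\Delta$. Put
$$\Omega=\{(i,j)\,|\,\Delta<i,j\leq H-\Delta,\ \ j-i>3\Delta\},\qquad|\Omega|=\binom{H-5\Delta}{2}\geq\frac{(H-6\Delta)^2}{2}.$$

For the first block choose $x,y$ such that the first tensor in~\eqref{eq_tensors} is non-zero. Let $A_x$ be supported in the union of $\Omega$ and its transpose, and let $A_{x'}=0$ for $x'\neq x$. The $y$-component of the image is supported outside the band. By Lemma~\ref{lemma_band}, the rank is at least $2|\Omega|-2\Delta H$.

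For the second block choose $x,y$ such that the second tensor is non-zero. Let $B_x$ be supported in $\Omega$, let $B_{x^T}=\epsilon B_x^T$, and let all other $B_{x'}$ be zero. The contribution of $B_x$ to the $y$-component is supported in $j-i>\Delta$, and that of $B_{x^T}$ is supported in $j-i<-\Delta$. By Lemma~\ref{lemma_band}, the rank is at least $|\Omega|-2\Delta H$. The third block is treated in the same way.

In both cases $\ka=1,2$, the rank of~\eqref{eq_hess} is therefore at least
$$2\ka\,(|\Omega|-2\Delta H)\;\geq\;\ka H(H-16\Delta)\;\geq\; s.$$
This contradicts Lemma~\ref{lemma_hess}\,b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_girth}]
Write $\mu=\mu(n,L)$. If $\ka\mu\leq n^2$, then Theorem~\ref{theo_main} gives $\sqrt{\ka\mu}>n-130L^2\sqrt{n}$, and the lower bound follows.

For the upper bound apply Lemma~\ref{lemma_count} with $q=2$, that is, to the words in $x_1,x_2$ for $\ka=1$ and in $x_1,x_1^T$ for $\ka=2$. By part~b), for large $n$ there are more than $n^2+3n+2$ such generators of degree at most $L$. By part~a), any set of more than $(n^2+3n)/\ka$ of them is dependent.
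\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_conj}]
The discarded symbols are free relations by Lemma~\ref{lemma_diff}. Modulo them, a free relation is a polynomial in finitely many generators. It is zero by Theorem~\ref{theo_main}.
\end{proof}

\section{Generators of large degree}\label{section_large}

\begin{lemma}\label{lemma_words}
Let $n\geq m$, and let $U$ be a space of non-commutative polynomials of degree at most $m$ in the letters. For a generic tuple $Z$ of size $n$, the map $g\mapsto g(Z)$ on $U$ has rank at least $\min\{\dim U,\varphi(n,m)\}$, where $\varphi(n,m)=\binom{n-m+1}{2}$.
\end{lemma}
\begin{proof}
The cases $m=0$ and $m=n$ are trivial. Let $1\leq m\leq n$. We deduce the statement for $(n+1,m)$ from the statements for $(n,m)$ and $(n,m-1)$, using
$$\varphi(n+1,m)=\varphi(n,m-1)\leq\varphi(n,m)+n.$$

Write $g=g_0+\sum_xg_x\,x$ with $g_0\in\FF$. For columns $b_x\in\FF^n$, the value of $g$ at the tuple $\left(\begin{smallmatrix}Z_x&b_x\\0&0\end{smallmatrix}\right)$ is
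$$\begin{pmatrix}g(Z)&\sum_xg_x(Z)b_x\\0&g_0\end{pmatrix}.$$
Let $U(Z,b)\subset U$ be the kernel of this evaluation, and let $U(Z)$ be the subspace given by $g(Z)=0$ and $g_0=0$. Let $\rho=\dim U(Z)/U(Z,b)$ for generic $(Z,b)$. If $\rho\geq n$, we are done by the statement for $(n,m)$. So assume that $\rho<n$.

The rational map $(Z,b)\mapsto U(Z,b)$ to a Grassmannian has Pl\"ucker coordinates given by a vector $\Pi(Z,b)$ of polynomials without a common factor, unique up to a scalar. Over the field $\FF(Z)$, the space $U(Z,b)$ is cut out in $U(Z)$ by $\rho$ equations that are linear in $b$. Their maximal minors show that $\Pi$ has degree at most $\rho$ in $b$.

The rational map is invariant under $(Z,b)\mapsto(\gamma Z\gamma^{-1},\gamma b)$ for $\gamma\in GL(n)$. So $\gamma$ multiplies $\Pi$ by a fixed power of $\det\gamma$. Taking scalar $\gamma$, we see that $\Pi$ is homogeneous in $b$ of degree divisible by $n$. Since $\rho<n$, this degree is zero.

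Thus the generic kernel does not depend on $b$. Hence it is the kernel of the map
\begin{equation}\label{eq_right}
g\mapsto\bigl(g_0,(g_x(Z))_x\bigr).
\end{equation}
For $\theta\in\FF^q$ put $\psi_\theta(g)=\sum_x\theta_xg_x$, a polynomial of degree at most $m-1$. Let $\psi_{\theta_0}$ have maximal rank on $U$, and apply the statement for $(n,m-1)$ to $\psi_{\theta_0}(U)$. There are two possibilities. Either the rank of~\eqref{eq_right} is at least $\varphi(n,m-1)$, or evaluation at $Z$ is injective on $\psi_{\theta_0}(U)$. In the second case~\eqref{eq_right} is injective by Lemma~\ref{lemma_open}.
\end{proof}

\begin{cor}\label{cor_point}
Let $\Pot$ be a space of potentials of degree at most $L$ with $\dim\Pot\leq s$. There is a point of size at most $\ka(L+\sqrt{2s})$ at which no non-zero $f\in\Pot$ is critical.
\end{cor}
\begin{proof}
Put $\psi_\theta(f)=\sum_y\theta_y\,\partial_yf$, and let $\psi_{\theta_0}$ have maximal rank on $\Pot$. For $n=L-1+\lceil\sqrt{2s}\,\rceil$ we have $\varphi(n,L-1)\geq s$. By Lemma~\ref{lemma_words}, evaluation at some tuple $Z$ of size $n$ is injective on $\psi_{\theta_0}(\Pot)$.

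If $f\in\Pot$ is critical at the double of $Z$, then $\partial_yf(Z)=0$ for all $y$. By Lemma~\ref{lemma_open} all $\partial_yf$ are zero, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_large}]
Apply Corollary~\ref{cor_point} to $\Pot_S$ and use Lemma~\ref{lemma_hess}\,a).
\end{proof}

\section{All generators of bounded degree}\label{section_all}

In this section $q\geq2$, and $L$ exceeds a sufficiently large absolute constant. Let $\ell$ be the least integer such that $q^\ell\geq L^8$ and $\ell\equiv L-1\pmod2$. Thus $\ell=\bigO(\log L)$. Put
$$g=L-2\ell-1,\qquad e=(g-\ell)/2,\qquad\tau=\lceil q^e/L^2\rceil\leq2q^e/L^2.$$
A {\it square} is a family of words $\al_i\,\mu\,\be_j$, $1\leq i,j\leq\tau$, with $\deg\al_i=\deg\be_j=e$ and $\deg\mu=\ell$. Repetitions are allowed. All words of a square have length $g$.

\begin{lemma}\label{lemma_squares}
There are $M$ squares, where
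$$\ka M\tau^2\leq\frac{q^g}{L}\Bigl(1+\bigO\Bigl(\frac{\ell}{L}\Bigr)\Bigr),$$
such that every word of length at least $g$ is $\sim$-equivalent to a word that begins with a member of one of the squares.
\end{lemma}
\begin{proof}
Divide the words of length $\ell$ into the pairs $\{\mu,\mu^T\}$; a pair may have only one element. Order the pairs linearly and choose a representative in each. Let $\Gamma$ be the set of words $\al\mu\be$ such that $\deg\al=\deg\be=e$, the word $\mu$ is a representative, and no factor of length $\ell$ belongs to a larger pair than $\mu$ does.

Given a word of length at least $g$, read it cyclically and take a factor of length $\ell$ whose pair is maximal. After transposing the word if necessary and rotating it, we obtain a word that begins with an element of $\Gamma$.

We now choose the order and the representatives uniformly at random. A word of length $g$ has $2e+1=L-3\ell$ factors of length $\ell$. Call it {\it bad} if two of these factors belong to the same pair, or if $\ka=2$ and the middle factor equals its transpose.

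In a uniformly random word, the factors at two given different positions are equal with probability $q^{-\ell}$. For $\ka=2$, the factors at two given positions, possibly the same, are transposes of each other with probability at most $q^{-\ell/2}$. So the proportion of bad words is at most $2L^2q^{-\ell/2}\leq2L^{-2}$. A word that is not bad lies in $\Gamma$ with probability $1/(\ka(L-3\ell))$. Hence some choice gives
$$\ka|\Gamma|\leq q^g\Bigl(\frac1{L-3\ell}+\frac4{L^2}\Bigr).$$

Each factor of length $\ell$ of $\al\mu\be$ lies in $\al\mu$ or in $\mu\be$. So $\Gamma$ is a disjoint union of products $P_\mu\,\mu\,Q_\mu$, where $P_\mu$ and $Q_\mu$ are sets of words of length $e$. Cut these sets into pieces of at most $\tau$ words, using as few pieces as possible. This covers $\Gamma$ by $M$ squares, where
$$M\tau^2\leq\sum_\mu(|P_\mu|+\tau)(|Q_\mu|+\tau)\leq|\Gamma|+3\tau q^{e+\ell}\leq|\Gamma|+6q^g/L^2.\qedhere$$
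\end{proof}

\begin{lemma}\label{lemma_graph}
There is a point $X$ of size at most $(1+\bigO(\ell/L))\,n_\ast$ at which no potential of degree $m$ with $g<m\leq L$ is critical.
\end{lemma}
\begin{proof}
We describe $X$ by a directed graph whose arrows are labelled by letters with signs. The $(v,w)$ entry of $X_x$ is the signed number of arrows $v\to w$ labelled by $x$. Then the entries of $X_u$ count, with signs, the walks labelled by the word $u$.

{\it Trees.} Consider the graph whose vertices are the words of length at most $\ell$. It has an arrow $u\to ux$ labelled by $x$ and an arrow $ux\to u$ labelled by $x^T$. We call this graph a tree, and the empty word its root. Every word of length at most $\ell$ labels the shortest walk from the root to some vertex. It also labels the shortest walk from some vertex to the root.

Take an even $r$ with $\sqrt{\ka M}+2\leq r\leq\sqrt{\ka M}+4$, and take $r$ groups of $\tau$ trees each. Match the groups in pairs $I\leftrightarrow I'$. This gives an involution $v\mapsto v'$ on the vertices.

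{\it Bridges.} There are $r(r-2)\geq\ka M$ ordered pairs of groups $(I,J)$ with $J\neq I,I'$. Assign different such pairs to the $M$ squares. If $\ka=2$, use at most one of $(I,J)$ and $(J',I')$.

For the square $(\al_i\mu\be_j)$ assigned to $(I,J)$, add a directed path labelled by $\mu$. For each $i$, add a directed path labelled by $\al_i$ from the $i^{\rm th}$ root of $I$ to the beginning of the $\mu$-path. For each $j$, add a directed path labelled by $\be_j$ from the end of the $\mu$-path to the $j^{\rm th}$ root of $J$. These paths form a bridge from $I$ to $J$ with at most $g\tau$ new vertices. All signs so far are positive.

{\it Mirror images.} If $\ka=2$, add a vertex $v'$ for each new vertex $v$. Place one group of each pair, together with the new vertices $v$, in the first half of the basis, and place their partners in the second half. For each arrow $v\to w$ of a bridge, labelled by $x$, add an arrow $w'\to v'$ labelled by $x^T$. Its sign is $+1$ if $v$ and $w$ lie in the same half, and $\epsilon$ otherwise. This adds a bridge from $J'$ to $I'$. The trees are already closed under this operation, so $X$ is a point by~\eqref{eq_adj}. There is at most one bridge from any group to any other.

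{\it Critical potentials.} Suppose that $f$ has degree $m$, where $g<m\leq L$, and is critical at $X$. Take any word $w$ of length $m$. Since $1\leq m-g\leq2\ell+1$, Lemma~\ref{lemma_squares} gives $w\sim z\,v\,y\,u$. Here $y$ is a letter, $\deg u,\deg v\leq\ell$, and $z=\al_i\mu\be_j$ belongs to a square, which is assigned to some $(I,J)$.

In the $i^{\rm th}$ tree of $I$ take the vertex whose shortest walk to the root is labelled by $u$. In the $j^{\rm th}$ tree of $J$ take the vertex whose shortest walk from the root is labelled by $v$. A walk from the first vertex to the second must reach the root of its tree, cross at least one whole bridge, and then descend from the root of the other tree. So its length is at least $\deg u+g+\deg v=m-1$. Exactly one walk has this length, and it is labelled by $uzv$.

As $f$ vanishes on words longer than $m$, the corresponding entry of $\partial_yf(X)$ equals $f(yuzv)=f(w)$. Hence $f(w)=0$ for all $w$ of length $m$, a contradiction.

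{\it Size.} We have $r\tau\leq\sqrt{\ka M\tau^2}+4\tau\leq(1+\bigO(\ell/L))\,q^{g/2}/\sqrt L$. Each tree has fewer than $q^{\ell+1}/(q-1)$ vertices. Since $g/2+\ell+1=(L+1)/2$, the trees have at most $(1+\bigO(\ell/L))\,n_\ast$ vertices in total. The number of remaining vertices is at most
$$\ka Mg\tau=\bigO(q^g/\tau)=\bigO(L^2q^{(g+\ell)/2}).$$
This is $\bigO(L^{-3/2}n_\ast)$, because $n_\ast\geq q^{g/2+\ell}/\sqrt L$ and $q^{\ell/2}\geq L^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_all}]
The potentials of degree at most $g$ form a space of dimension at most $2q^g$. By Corollary~\ref{cor_point}, there is a point of size $\bigO(q^{g/2})=\bigO(n_\ast/L)$ at which no non-zero one is critical. Take its direct sum with the point from Lemma~\ref{lemma_graph}. No non-zero potential of degree at most $L$ is critical at this sum. By Lemma~\ref{lemma_hess}\,a), the set $S_L$ is independent at a size not exceeding $(1+\bigO(\ell/L))\,n_\ast$.

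Conversely, let $S_L$ be independent at size $n$. By Lemma~\ref{lemma_count},
$$\frac{q-1}{\ka}(n+2)^2\;\geq\;|S_L|\;\geq\;\frac{q-1}{\ka}\,n_\ast^2\,\bigl(1-5Lq^{-L/2}\bigr).$$
Hence $n\geq(1-\bigO(1/L))\,n_\ast$.
\end{proof}

\begin{remark}
For $q=2$, and in particular for one matrix under $O(n)$ or $\Sp(n)$, Theorem~\ref{theo_main} and Lemma~\ref{lemma_count} give a more precise answer. The least size at which $S_L$ is independent is then $\sqrt{\ka|S_L|}+\bigO(L^2|S_L|^{1/4})$.
\end{remark}

\end{document}
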